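\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{The critical intensity of Poisson cylinders\\ in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The union of Poisson cylinders in $\BH^d$ becomes connected at a critical intensity $u_c(d)\in(0,\infty)$. We express $u_c(d)$ through an explicit integral, with a relative error that is exponentially small in $d$ but never zero. For cylinders of arbitrary radius, we determine the critical intensity up to absolute constants in every dimension. For $d\ge3$ we also find its exact asymptotics as the curvature tends to zero.
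\end{abstract}

\section{Introduction}
In \cite{BT}, Broman and Tykesson studied the following model in $d$-dimensional hyperbolic space $\BH^d$. Write $O_k$ for the volume of the sphere $\BS^k$, and let $\mu_{d,1}$ be the invariant measure on geodesics, or lines, that gives mass $O_{d-1}$ to those meeting a unit ball. Take a Poisson process $\omega$ with intensity $u\mu_{d,1}$, and let $\CC$ be the union of the cylinders of radius one around its lines. Their main theorem says that
\[
u_c(d):=\inf\{u>0:\CC\text{ is a.s.\ connected}\}
\]
is positive and finite, and that $\CC$ is a.s.\ connected for $u>u_c(d)$. In Euclidean space, on the other hand, the cylinders are connected at every intensity \cite{BTE}.

The two bounds in \cite{BT} come from unrelated comparisons, and they do not locate $u_c(d)$. Later work has treated related models. Betken, Broman, Gusakova and Th\"ale \cite{BBGT} proved that ``fat'' cylinders also have a phase transition. Broman and Tykesson \cite{BTS} found the uniqueness threshold for long sticks in $\BH^2$ up to a constant factor, using planarity. Dickson \cite{Di} obtained lower bounds on the uniqueness thresholds of hyperbolic random connection models from the spherical transform. The purpose of this paper is to prove matching upper and lower bounds for the cylinder model.

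Before stating the results, we introduce some notation. We allow the cylinders to have any radius $r>0$, which amounts to radius one in curvature $-r^2$. It is then natural to measure the intensity by the mean number $\lambda$ of cylinders covering a given point. We denote its critical value by $\lambda_c(d,r)$, so that
\[
u_c(d)=\lambda_c(d,1)/O_{d-1}.
\]
Throughout, $n=d-1$. For $d\ge3$, let $w,w'$ be independent and uniform on $\BS^{n-1}$, put
\[
F=\cosh^2(\sigma-s)-w_1^2,\qquad F'=\cosh^2(\sigma+s)-(w_1')^2,
\]
and define
\begin{equation}\label{e:Lambda}
\Lambda(d,r)=\frac{2nO_{n-1}}{O_n\sinh^nr}\int_0^r\!\!\int_{\BR}\sinh^{n-2}(2s)\,
\BE\left[\frac{\cosh^2(2s)-\ip{w}{w'}^2}{(FF')^{n/4}}\right]d\sigma\,ds.
\end{equation}

We can now state the main theorem.
\begin{thm}\label{t:main}
There are absolute constants $c,C\in(0,\infty)$ such that for every $d\ge3$,
\[
1+c\,4^{-d}\le u_c(d)\,O_{d-1}\,\Lambda(d,1)\le 1+Ce^{-cd}.
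\]
Furthermore, as $d\to\infty$,
\[
u_c(d)=(1+o(1))\,\frac{\sinh 1}{\cosh 2}\cdot\frac{2^{1-d}}{O_{d-1}}.
\]
\end{thm}
\noindent{\bf Remark:} The number $1/\Lambda$ is the prediction of a branching approximation. By the theorem, this prediction is exponentially accurate, but it is not exact in any dimension $d\geq 3$.

\medskip
Our second result covers all dimensions and all radii at once.
\begin{thm}\label{t:all}
There are absolute constants $c,C\in(0,\infty)$ such that for every $d\ge2$ and $r>0$,
\[
c\,\frac{2^{-d}\tanh r}{\min(\cosh r,\sqrt d)}\le\lambda_c(d,r)\le C\,\frac{2^{-d}\tanh r}{\min(\cosh r,\sqrt d)}.
\]
\end{thm}

The third identifies the radii for which the asymptotic formula of Theorem \ref{t:main} persists, and describes the passage to Euclidean space.
\begin{thm}\label{t:sharp}
{\rm(i)} Let $d\to\infty$ and $r=r(d)>0$. Then
\[
\lambda_c(d,r)=(1+o(1))\,2^{1-d}\frac{\sinh r}{\cosh 2r}\quad\text{if and only if}\quad\cosh^2r=o(d).
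\]
{\rm(ii)} Fix $d\ge3$. Then $\lambda_c(d,r)/r\to1/\gamma_d$ as $r\to0$, where
\[
\gamma_d=\frac{2^{n-1}nO_{n-1}}{(n-1)O_n}\int_\BR\BE\left[\frac{1-\ip{w}{w'}^2}{\big((\cosh^2\sigma-w_1^2)(\cosh^2\sigma-(w_1')^2)\big)^{n/4}}\right]d\sigma\in(0,\infty).
\]
\end{thm}
\noindent{\bf Remark:} When $\cosh^2r$ is of order $d$ or larger, we determine only the order of $\lambda_c(d,r)$, and not the constant.

\medskip
Informally, the proofs go as follows. In the upper half-space a line is a semicircle of some height $h$, and we give it the weight $h^{n/2}$. Each cylinder meets infinitely many others, but their expected total weight is only $\lambda\Lambda$ times its own. This gives $\lambda_c\ge1/\Lambda$. For thick cylinders this bound is of the wrong order, and we improve it by showing that a shortest chain of cylinders cannot oscillate much in height. For the upper bound we show that, just above $1/\Lambda$, there is an infinite cluster of lines with heights in a compact interval, and that this forces $\CC$ to be connected.

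Some of these ideas have well-known precedents. Spectral lower bounds on uniqueness thresholds go back to Benjamini and Schramm \cite{BS}, and our weight is the analogue of Hutchcroft's tilting by the square root of the modular function \cite{Hu}. Hutchcroft and Pan \cite{HP} related uniqueness to operator norms and to percolation in amenable subsets on products of trees and lattices. Our renormalization after projecting to a plane follows Penrose \cite{Pe}, who showed that Euclidean balls percolate at $\lambda=(1+o(1))2^{-d}$.

The paper is organized as follows. Section \ref{s:model} sets up the model and explains \eqref{e:Lambda}, and Section \ref{s:est} estimates this integral. The lower bounds are proved in Section \ref{s:lower}. Section \ref{s:crit} gives a criterion for connectedness, which we verify in Section \ref{s:upper}. The theorems are deduced in Section \ref{s:proofs}. Constants $c,C$ may change from line to line, and are absolute unless otherwise indicated.

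\section{The model}\label{s:model}
\subsection{The half-space model}
We identify $\BH^d$ with $\BR^n\times(0,\infty)$ and call the last coordinate the height. Two points $(x,y)$ and $(x',y')$ are within distance $2r$ if and only if
\begin{equation}\label{e:dist}
|x-x'|^2+(y-y')^2\le4yy'\sinh^2r.
\end{equation}
We ignore the null set of vertical lines. Any other line has the form
\[
L(m,h,v)=\{(m+pv,y):p^2+y^2=h^2,\ y>0\},
\]
with \emph{centre} $m\in\BR^n$, \emph{height} $h=h(L)$, direction $v\in\BS^{n-1}$ and \emph{top} $(m,h)$. The similarities of $\BR^n$ extend to isometries, and act transitively on these lines. The cylinder $\cc(L)=\{q:d_H(q,L)\le r\}$ is convex, and its highest point is $(m,e^rh)$.

\subsection{The measure on lines}
Write $\nu=u\mu_{d,1}$. Integration over a sphere is always with respect to the uniform probability measure.

Let $f$ be one of the convex functions $-\log y$, $d_H(o,\cdot)$ or, for $d\ge3$, $d_H(L,\cdot)$. On almost every line, $f$ has a unique minimum, at a point $q$ where $f$ is smooth. The direction $w'$ of the line at $q$ is orthogonal to $\nabla f$, and in these coordinates
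\[
d\nu=\beta\,\mathrm{Hess}f(w',w')\,d\mathrm{vol}(q)\,dw',
\]
where $\beta$ does not depend on $f$. Indeed, the product of $\nu$ and arc length is a multiple of the Liouville measure on unit tangent vectors. Since $|\nabla f|=1$, the Liouville measure on $\{|\ip{\nabla f}{w'}|\le\epsilon\}$ is to first order a fixed multiple of $\epsilon\,d\mathrm{vol}\,dw'$, while a line spends time $2\epsilon/\mathrm{Hess}f(w',w')$ in this set.

For the first two choices of $f$ the Hessian equals $1$ and $\coth f$, respectively. Hence
\begin{equation}\label{e:nu}
d\nu=\beta h^{-n-1}\,dm\,dh\,dv,\qquad\lambda=\beta O_n\sinh^n(r)/n.
\end{equation}
For the third choice, $q$ is reached from the point of $L$ with arc length coordinate $a$ by moving a distance $t$ in a normal direction $e$. Let $w$ be the direction of $L$, parallel transported to $q$. The volume element is $O_{n-1}\cosh t\sinh^{n-1}t\,da\,de\,dt$, and the Hessian is $\ip{w}{w'}^2\tanh t+(1-\ip{w}{w'}^2)\coth t$. Therefore
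\begin{equation}\label{e:tube}
\nu(dL')=\beta O_{n-1}\sinh^{n-2}t\,\big(\cosh^2t-\ip{w}{w'}^2\big)\,da\,de\,dt\,dw'.
\end{equation}

\subsection{The graph of cylinders}
We write $L\sim L'$ if $\cc(L)\cap\cc(L')\ne\emptyset$. By local finiteness, $\CC$ is connected exactly when the graph $(\omega,\sim)$ is. Put
\[
\psi(L)=h(L)^{n/2},\qquad\tau=\tau(L,L')=\log\big(h(L')/h(L)\big),
\]
and for measurable $g\ge0$ let
\[
\Lambda[g]=\frac1\lambda\int_{L'\sim L}e^{n\tau/2}g(\tau)\,\nu(dL').
\]
This depends neither on $L$ nor on $\lambda$. We will use
\[
\Lambda=\Lambda[1],\qquad\Lambda_b=\Lambda[1_{[-b,b]}],\qquad\tilde\Lambda=\Lambda[e^{-|\cdot|/2}].
\]

\begin{lem}\label{l:formula}
For $d\ge3$, $\Lambda[g]$ equals the right side of \eqref{e:Lambda} with the factor $g(\frac12\log(F/F'))$ inserted in the expectation. In particular, $\Lambda=\Lambda(d,r)$ and $\Lambda[g]=\Lambda[g(-\,\cdot)]$.
\end{lem}
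\begin{proof}
Multiply \eqref{e:tube} by $\nu(dL)$, and orient $L$ at random. The measure $\nu(dL)\,da\,de$ is the invariant measure on points equipped with an orthonormal pair $(w,e)$, so it is symmetric in $w$ and $e$. It thus equals $\nu(dM)\,da\,dw$, where $M$ is the oriented common perpendicular of $L$ and $L'$, and $a$ now denotes arc length along $M$ from its top. Write $a=\sigma-s$ and $t=2s$, so that $da\,dt=2\,d\sigma\,ds$. Transport $w,w'$ to the top of $M$, and let $w_1,w_1'$ be their vertical components there.

The Hessian of $f=1/y$ is $f$ times the metric. Along a line of height $h$, $f$ equals $\cosh(\cdot)/h$, so $f^2-\dot f^2=h^{-2}$. Moreover, the derivative of $f$ in a parallel normal direction is constant along $M$. It follows that
\[
h(L)=h(M)F^{-1/2},\qquad h(L')=h(M)(F')^{-1/2},\qquad\tau=\tfrac12\log(F/F').
\]
Choose $\chi\ge0$ on $\BH^d$ with $\beta\int\chi\,d\mathrm{vol}=1$. Then $\lambda\Lambda[g]$ is the integral of $\chi(\text{top of }L)e^{n\tau/2}g(\tau)$ over all pairs $L\sim L'$. If $M=L(m,h,v)$, the top of $L$ is $(m+h\zeta,hF^{-1/2})$, where $\zeta$ does not depend on $m$ or $h$. Integrating $\chi$ against $\beta h^{-n-1}dm\,dh$ therefore gives $F^{-n/2}$. Since $F^{-n/2}e^{n\tau/2}=(FF')^{-n/4}$, the formula follows from \eqref{e:nu}. For the symmetry, replace $(\sigma,w,w')$ by $(-\sigma,w',w)$.
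\end{proof}

\section{Estimates of the branching integral}\label{s:est}
Let $\Phi(\theta)=\BE[(1+\theta G^2)^{-1/2}]$, where $G$ is standard normal. Note that $\Phi$ decreases strictly from $\Phi(0)=1$, while $\sqrt\theta\,\Phi(\theta)$ increases.

\begin{lem}\label{l:est}
\begin{enumerate}
\item[{\rm(a)}] As $n\to\infty$, uniformly in $r>0$,
\[
\Lambda=(1+o(1))\,2^n\,\frac{\cosh2r}{\sinh r}\,\Phi\Big(\frac{\cosh^2r}{n}\Big).
\]
\item[{\rm(b)}] For $b\in(0,1]$ there are $c_b>0$ and $n_b$ such that for $n\ge n_b$ and $r>0$,
\[
\Lambda_b\ge c_b2^n\coth r\,\min(\cosh r,\sqrt n).
\]
If also $\cosh^2r\le n$, then $1-\Lambda_b/\Lambda\le C\exp(-c_bn/\cosh^2r)$.
\item[{\rm(c)}] For fixed $d\ge3$, $\lim_{r\to0}r\Lambda=\gamma_d\in(0,\infty)$ and $\lim_{b\to\infty}\liminf_{r\to0}\Lambda_b/\Lambda=1$.
\item[{\rm(d)}] For all $d\ge2$, we have $\Lambda\le C2^n/r$ if $r\le1$, and $\tilde\Lambda\le C2^n\sqrt n$ if $r\ge1$.
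\end{enumerate}
\end{lem}
\begin{proof}
(a) Put $Y=(1-w_1^2/\cosh^2(\sigma-s))^{-n/4}$, and define $Y'$ in the same way from $w_1'$ and $\sigma+s$. We use $\cosh(\sigma-s)\cosh(\sigma+s)=\cosh^2s+\sinh^2\sigma$, and substitute $\sinh\sigma=x\cosh s/\sqrt n$ and $\sinh s=t\sinh r$. This gives
\begin{equation}\label{e:I}
\Lambda=\frac{2^{n-1}\sqrt n\,O_{n-1}}{O_n\sinh r}\int_0^1t^{n-2}\,\frac{\cosh^22s}{\cosh^2s}\,I(s)\,dt,
\end{equation}
where
\[
I(s)=\int_\BR\Big(1+\frac{x^2}n\Big)^{-n/2}\Big(1+\frac{x^2\cosh^2s}{n}\Big)^{-1/2}\BE\Big[\Big(1-\frac{\ip{w}{w'}^2}{\cosh^22s}\Big)YY'\Big]dx.
\]
We have $1\le Y\le Y^*:=(1-w_1^2)^{-n/4}$, and $Y^*$ times the density of $w_1$ is at most $C\sqrt n(1-w_1^2)^{n/4-3/2}$. Hence, for large $n$,
\begin{equation}\label{e:Y}
\BE[Y^*]\le C,\qquad\BE[Y^*w_1^2]\le C/n,\qquad\BE[Y^*;w_1^2>b/4]\le e^{-c_bn}.
\end{equation}
Dominated convergence in the variable $\sqrt n\,w_1$ shows that $\BE[Y]=\phi(\sigma-s)+o(1)$ uniformly, where $\phi(a)^2=2\cosh^2a/\cosh2a$. Also, $\BE[\ip{w}{w'}^2\,|\,w_1,w_1']\le w_1^2+1/(n-1)$. So the expectation in $I(s)$ is $\phi(\sigma-s)\phi(\sigma+s)+o(1)$, uniformly.

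For bounded $x$ we have $\phi(\sigma\pm s)=\phi(s)+o(1)$ uniformly in $s$. Indeed, along a subsequence either $s$ is bounded and $\sigma\to0$, or $s-|\sigma|\to\infty$. The first factor in $I(s)$ is at most $(1+x^2/2)^{-1}$ and the second decreases in $|x|$, so the range $|x|>x_0\ge1$ contributes a fraction $O(1/x_0)$ of $I(s)$. Consequently,
\[
I(s)=(1+o(1))\sqrt{2\pi}\,\phi(s)^2\,\Phi(\cosh^2s/n)
\]
uniformly in $s$. Since $O_{n-1}/O_n=(1+o(1))\sqrt{n/(2\pi)}$, we get
\[
\Lambda=(1+o(1))\frac{2^nn}{\sinh r}\int_0^1t^{n-2}\cosh(2s)\,\Phi(\cosh^2s/n)\,dt.
\]
The ratio of $\cosh(2s)\Phi(\cosh^2s/n)$ to its value at $s=r$ lies between $t^2$ and $1/t$. This proves (a).

(b) We have
\begin{equation}\label{e:tau}
|\tau|\le2|\sigma|+\tfrac12|\log(1-w_1^2)|+\tfrac12|\log(1-(w_1')^2)|.
\end{equation}
Thus $|\tau|\le b$ whenever $|x|\le x_1:=b\sqrt n/(4\cosh r)$ and $w_1^2,(w_1')^2\le b/4$. For large $n$, this region contributes at least $c\min(1,x_1)$ to $I(s)$. As $\cosh2s/\cosh s\ge t\cosh r$, the first claim follows from \eqref{e:I}. By \eqref{e:Y}, the complement of the region contributes at most $Ce^{-c_bn}+C(1+x_1^2/n)^{-n/4}$. If $\cosh^2r\le n$, then $I(s)\ge c$, and the second claim follows.

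(c) The function $\sigma\mapsto\BE[(\cosh^2\sigma-w_1^2)^{-n/4}]$ decays exponentially. It is bounded for $n\ge3$, and has a logarithmic singularity at $0$ for $n=2$. So it lies in $L^2(\BR)$. By Cauchy--Schwarz and the continuity of translations, $(FF')^{-n/4}$ is a continuous function of $s\ge0$ with values in $L^1(d\sigma\,dw\,dw')$. Hence $\Lambda$ is finite and continuous in $r$, and $r\Lambda\to\gamma_d$. The second claim follows as well, since the right side of \eqref{e:tau} is a.e.\ finite and does not depend on $s$.

(d) Let $d\ge3$. The first bound follows from (a), (c) and continuity. For the second, the range $s\le1$ contributes at most $\Lambda(d,1)\le C2^n$. For $s\ge1$ we may take $\sigma\ge0$ by symmetry. Since $e^{-|\tau|/2}\le(F/F')^{1/4}$,
\[
\frac{e^{-|\tau|/2}}{(FF')^{n/4}}\le\frac{(1-w_1^2)^{-(n-1)/4}\,(1-(w_1')^2/\cosh^21)^{-(n+1)/4}}{\cosh^ns\,\cosh\sigma}.
\]
The numerator has finite mean for each $n\ge2$, and the mean stays bounded as $n\to\infty$, as in \eqref{e:Y}. So this range contributes at most
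\[
\frac{Cn^{3/2}}{\sinh^nr}\int_1^r(2\sinh s)^{n-1}\cosh s\,ds\le C2^n\sqrt n.
\]
For $d=2$, we have $L\sim L'$ if and only if $|(m-m')^2-h^2-h'^2|\le2hh'\cosh2r$. Integrating over $m'$ gives
\[
\Lambda[g]\le\frac{8\beta}{\lambda}\int_\BR\frac{g(\tau)\cosh2r}{\sqrt{2\cosh\tau+2\cosh2r}}\,d\tau.
\]
Both bounds follow, because $\lambda=2\pi\beta\sinh r$.
\end{proof}

\section{Proof of the lower bounds}\label{s:lower}
Fix a line $L_0$. We call $L_0\sim L_1\sim\dots\sim L_k$ an \emph{induced path} if $L_i\not\sim L_j$ whenever $|i-j|\ge2$. Shortest paths are induced. So if $\CC$ is a.s.\ connected, then with positive probability every line of $\omega$ ends an induced path from $L_0$ with $L_1,\dots,L_k\in\omega$. We count such paths by the Mecke formula \cite{LP}.

\begin{prop}\label{p:low1}
For $d\ge2$ and $r>0$ we have $\lambda_c\ge(\Lambda^2-1)^{-1/2}$.
\end{prop}
\begin{proof}
Given $L$, the integral of $\psi(L'')$ over all $(L',L'')$ with $L\sim L'\sim L''$ is $\lambda^2\Lambda^2\psi(L)$. The pairs for which both cylinders contain the highest point of $\cc(L)$ have measure $\lambda^2$, and they satisfy $L''\sim L$ and $\psi(L'')\ge\psi(L)$. The integral over the pairs with $L''\not\sim L$ is therefore at most $\lambda^2(\Lambda^2-1)\psi(L)$.

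If $\lambda^2(\Lambda^2-1)<1$, it follows that the sum of $\psi(L_k)$ over all induced paths has finite mean. But $\sum_{L\in\omega}\psi(L)=\infty$ a.s.
\end{proof}

For thick cylinders we need a deterministic lemma.
\begin{lem}\label{l:descent}
Let $r\ge1$, let $L_0,\dots,L_k$ be an induced path in which $L_k$ has maximal height, and put $\tau_i=\tau(L_i,L_{i+1})$. Then $\sum_i\max(-\tau_i,0)\le11k$.
\end{lem}
\begin{proof}
Let $p_i$ be the highest point of $\cc(L_i)$, and $q_i$ a highest point of $\cc(L_i)\cap\cc(L_{i+1})$. Let $\Gamma$ be the piecewise geodesic curve through $p_0,q_0,p_1,q_1,\dots,p_k$. By convexity, $[p_i,q_i]$ lies in $\cc(L_i)$ and descends, while $[q_i,p_{i+1}]$ lies in $\cc(L_{i+1})$ and ascends. The decrease of $\log y$ along $[p_i,q_i]$ is at least $-\tau_i$, so it suffices to bound the sum of these decreases.

Call $q\in[p_i,q_i]$ \emph{deep} if it is at distance at least $2$ from both ends. In the hyperboloid model, $\sinh d_H(\cdot,L_i)$ is the norm of a linear projection, and $q=(q_-+q_+)/(2\cosh2)$, where $q_\pm$ are the points of the segment at distance $2$ from $q$. Hence
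\[
\sinh d_H(q,L_i)\le\sinh r/\cosh2\le\sinh(r-1/2),
\]
and so $B(q,1/2)\subset\cc(L_i)$.

Let $y$ be the height of the deep point $q$. After $q$ the curve goes below height $y$, and it first returns to this height at some point $q'$, since it ends at its highest point. We have $q'\in\cc(L_j)$ for some $j>i$, and this implies $q'\notin\cc(L_i)$. For $j=i+1$ the reason is that $q'$ is higher than $q_i$, and for $j>i+1$ it is that the path is induced. So $d_H(q,q')\ge1/2$, and the Euclidean distance from $q$ to $q'$ is at least $y/2$.

Different deep points at height $y$ start disjoint excursions below $y$. Their number $N(y)$ is thus at most $2/y$ times the horizontal Euclidean length of the part of $\Gamma$ below height $y$. By Fubini's theorem,
\[
\int_0^\infty N(y)\frac{dy}y\le2\int_\Gamma\frac{|dx|}{y}\le2\pi k,
\]
because $\int|dx|/y\le\pi/2$ on a monotone geodesic segment. The left side is the total decrease of $\log y$ at deep points. The remaining points contribute at most $4k$.
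\end{proof}

\begin{prop}\label{p:low2}
For $d\ge2$ and $r\ge1$ we have $\lambda_c\ge e^{-11}/\tilde\Lambda$.
\end{prop}
\begin{proof}
A path as in Lemma \ref{l:descent} has $\sum\tau_i\ge0$ and $\sum|\tau_i|\le\sum\tau_i+22k$. Therefore
\[
1\le e^{11k}\prod_ie^{n\tau_i/2-|\tau_i|/2},
\]
and the expected number of such paths of length $k$ is at most $(e^{11}\lambda\tilde\Lambda)^k$. If $e^{11}\lambda\tilde\Lambda<1$, there are a.s.\ finitely many in total. Cutting an induced path at its highest line, we see that the lines connected to $L_0$ then have bounded heights. The heights in $\omega$ are a.s.\ unbounded.
\end{proof}

\section{A criterion for connectedness}\label{s:crit}
In this section and the next, $d\ge3$.

\subsection{Percolation in slabs}
A \emph{slab} is the set of lines with height in a given nondegenerate compact subinterval of $(0,\infty)$.

\begin{lem}\label{l:slab}
If the lines of $\omega$ in some slab form an infinite cluster with positive probability, then $\CC$ is a.s.\ connected.
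\end{lem}
\begin{proof}
By \eqref{e:nu}, the lines in a slab form a stationary marked random connection model in $\BR^n$ with finite mean degree. It is irreducible, in that any two added lines are connected with positive probability: use a chain of lines with nearby tops. By a theorem of Chebunin and Last \cite{CL}, such a model a.s.\ has at most one infinite cluster. Any two slabs are contained in a third. So the lines that belong to an infinite cluster of some slab all lie in one cluster of $\omega$.

Any point $\xi\in\partial\BH^d$ can serve as the point at infinity. Let $K_\xi$ be the corresponding union of the cylinders around these lines. The event $\{q\in K_\xi\}$ is increasing. Its probability $\theta$ does not depend on $q\in\BH^d$ or $\xi$, since isometries act transitively on the pairs $(q,\xi)$, and $\theta>0$ by assumption.

Fix a line $L$ with endpoints $\xi,\xi'$. The Harris--FKG inequality \cite{LP} gives $\BP[q\in K_\xi\cap K_{\xi'}]\ge\theta^2$ for $q\in L$. A nontrivial translation along $L$ fixes $\xi$ and $\xi'$. It is mixing for $\omega$, since the measure of the lines meeting two balls of fixed radius tends to zero as the balls move apart \cite[Lemma 3.3]{BT}. Hence $L\cap K_\xi\cap K_{\xi'}\ne\emptyset$ a.s.

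Now fix $\xi_0$. We have shown that for each $\xi$, the set $K_\xi$ a.s.\ lies in the component of $\CC$ containing $K_{\xi_0}$, and consequently that each fixed line a.s.\ meets this component. By the Mecke formula, and since adding a line can only enlarge $K_{\xi_0}$, every line of $\omega$ meets it.
\end{proof}

\subsection{The weighted walk}
Fix $b>0$, and let $T(L,L')$ be the indicator that $L\sim L'$ and $|\tau(L,L')|\le b$. We regard $T$ as a symmetric integral operator with respect to $\nu$, and write $T^j(L,L')$ for the kernel of its $j$th power. With $\alpha=\lambda\Lambda_b$, we have $T\psi=\alpha\psi$. Let $P_L$ be the law of the Markov chain $L=L_0,L_1,\dots$ with transition kernel
\[
\frac{T(L,L')\psi(L')}{\alpha\psi(L)}\,\nu(dL').
\]
This law does not depend on $\lambda$. Write $z_i$ for the centre of $L_i$ minus the centre of $L_{i-1}$.

\begin{prop}\label{p:crit}
There is an absolute constant $C_0$ with the following property. Let $Q\ge\max(C_0,e^{nb})$ and $\lambda\Lambda_b=1+1/Q$. Suppose that, for lines $L$ of height one,
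\begin{enumerate}
\item[{\rm(A)}] $P_L[\,|\ip{z_1}{e}|<Q^{-1}\cosh r\,]\le1/4$ for every unit vector $e\in\BR^n$;
\item[{\rm(B)}] $T^4(L,L)\le Q^{-C_0}$.
\end{enumerate}
Then $\CC$ is a.s.\ connected.
\end{prop}

The rest of the section proves this proposition, and we assume its hypotheses. Below, the exponents in $Q^{O(1)}$ are absolute and do not depend on $C_0$, which is chosen last.

Let $N=2k+1$ be an odd integer within $2$ of $10Q\log Q$. For large $C_0$,
\begin{equation}\label{e:N}
256N^2\le\alpha^N\le Q^{11}.
\end{equation}
Let $X$ be the set of lines of height at most $e^{2b}$, so that $h\le Q$ and $\psi\le Q$ on $X$. The \emph{position} of a line is the vector of the first two coordinates of its centre, divided by $\cosh r$. By \eqref{e:dist}, the positions of adjacent lines in $X$ differ by at most $3Q\le Q^2$. Put
\[
R=NQ^2,\qquad\ell=Q^{-2},\qquad\rho=R^2/\ell.
\]
For $x\in\BR^2$, let $D(x,s)$ be the set of lines with $|\log h|\le b$ and position within distance $s$ of $x$.

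\begin{lem}\label{l:steer}
If $s\ge\rho$ and $L\in D(x,s)$, then
\[
P_L[L_1,\dots,L_N\in X,\ L_N\in D(x,s-\ell/2)]\ge1/(32N^2).
\]
\end{lem}
\begin{proof}
The increments of $\log h(L_i)$ are i.i.d.\ and lie in $[-b,b]$. They are symmetric by Lemma \ref{l:formula}. Given all heights and directions, the $z_i$ are independent. They are also symmetric, since reflection in the point $m$ fixes $L(m,h,v)$ and maps $L(m+z,h',v')$ to $L(m-z,h',v')$.

Let $e\in\BR^2$ be a unit vector pointing from the position of $L$ towards $x$. By (A), scaling and symmetry, with probability at least $1/4$ we have both $|\ip{z_1}{e}|\ge\ell\cosh r$ and $|\log h(L_1)|\le b$.

The walk $S_j=\log(h(L_{j+1})/h(L_1))$, $0\le j\le2k$, is independent of $L_1$. Divide $[-kb,kb]$ into $2k$ intervals of length $b$. The i.i.d.\ variables $S_k$ and $S_k-S_{2k}$ lie in the same interval with probability at least $1/(2k)$. So $S_{2k}$ falls in each of $[-b,0]$ and $[0,b]$ with probability at least $1/(4k)$. One of these two choices ensures $|\log h(L_N)|\le b$. Shifting the increments cyclically, so as to start at a maximum of the walk, preserves $S_{2k}$ and makes every partial sum at most $b$. Thus, with conditional probability at least $1/(8k^2)$, the chain stays in $X$ and $|\log h(L_N)|\le b$.

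At the cost of a further factor $1/4$, we can require $\ip{z_1}{e}>0$ and $\ip{z_2+\dots+z_N}{e}\ge0$. If the initial distance to $x$ is $s_0\le s$, the square of the final distance is then at most
\[
s_0^2-2s_0\ell+R^2\le s^2-2s\ell+\rho\ell\le(s-\ell/2)^2.
\]
The total probability is at least $1/(128k^2)\ge1/(32N^2)$.
\end{proof}

Next we record what (B) gives. By invariance, $\delta:=T^4(L,L)^{1/2}\le Q^{-C_0/2}$ does not depend on $L$. Schur's test with the function $\psi$, and Cauchy--Schwarz, give
\[
\|Tf\|_2\le\alpha\|f\|_2,\qquad\|T^2f\|_\infty\le\delta\|f\|_2.
\]
Also $\|T(L,\cdot)\|_2^2\le\alpha e^{nb/2}\le Q$. Hence
\begin{equation}\label{e:sup}
T^j(L,L')\le\delta Q^{12}\qquad(3\le j\le N).
\end{equation}
Write $\|f\|^2=\int_X\psi f^2\,d\nu$, and call $\psi(A)=\int_A\psi\,d\nu$ the \emph{weight} of a set $A$. Then
\begin{align}
\|T^j1_A\|^2&\le Q\int_AT^{2j}1_A\,d\nu\le\delta Q^{23}\nu(A)^{3/2}&&(1\le j\le N),\label{e:set}\\
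\|T^j(L,\cdot)\|^2&\le\delta Q^{23}\psi(L)&&(2\le j\le N).\label{e:point}
\end{align}
For $j\ge3$, \eqref{e:point} follows from \eqref{e:sup} and $T^j\psi=\alpha^j\psi$. For $j=2$ it holds because $\psi\le Q\psi(L)$ on the support of $T^2(L,\cdot)$.

\subsection{The exploration process}
Define
\[
J=\lceil2\rho/\ell\rceil,\qquad\epsilon=\frac1{12J},\qquad W=\frac{NQ^{23}}\epsilon,\qquad K=\frac{NQ^{11}W}\epsilon.
\]
The numbers $J,1/\epsilon,W$ and $K$ are all $Q^{O(1)}$.

Let $A\subset U\subset X$ be sets of lines. We think of $U$ as already used, and of $A$ as a part of $U$ in which $\omega$ has not yet been revealed. Put $A_0=A$. For $0\le j<N$, reveal $\omega\cap A_j$ and set
\[
\eta_j=\sum_{L\in\omega\cap A_j}T(L,\cdot),\qquad U_j=U\cup A_0\cup\dots\cup A_j,\qquad A_{j+1}=\{\eta_j\ge1\}\cap(X\setminus U_j).
\]
These sets $A_j$ are disjoint. Given the $\sigma$-field $\mathcal F_j$ of the earlier rounds, $\omega\cap A_j$ is thus a Poisson process on $A_j$. Note that $\omega\cap A_N$ is not revealed.

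\begin{lem}\label{l:grow}
Let $C_0$ be large enough. Suppose that $s\ge\rho$, $A\subset D(x,s)$, $\psi(A)=W$ and $\psi(U)\le QJK$. Then, with probability at least $1-3\epsilon$,
\[
\psi(A_1\cup\dots\cup A_N)\le K\qquad\text{and}\qquad\psi\big(A_N\cap D(x,s-\ell/2)\big)\ge4W.
\]
\end{lem}
\begin{proof}
Since $1_{A_{j+1}}\le\eta_j$, we have $\BE[\psi(A_j)]\le\alpha^jW\le Q^{11}W$. By Markov's inequality, the first assertion fails with probability at most $\epsilon$.

Let $f_N=\psi1_{D(x,s-\ell/2)}$ and $f_j=T(1_Xf_{j+1})$. Then $f_j\le Q^{11}\psi$. By Lemma \ref{l:steer} and \eqref{e:N}, $f_0\ge8\psi$ on $A$. Put $Z_j=\int_{A_j}f_j\,d\nu$. Thus $8W\le Z_0\le Q^{11}W$, and we must show that $Z_N\ge4W$. We have $Z_{j+1}=Z_j+M_j-\Delta_j$, where
\[
M_j=\sum_{L\in\omega\cap A_j}f_j(L)-Z_j,\qquad\Delta_j=\int_X(\eta_j-1_{A_{j+1}})f_{j+1}\,d\nu\ge0.
\]
The $M_j$ are martingale differences, so $\BE[Z_j]\le Z_0$. Moreover,
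\[
\BE[M_j^2]=\BE\int_{A_j}f_j^2\,d\nu\le Q^{12}\,\BE[Z_j]\le Q^{23}W.
\]
By Chebyshev's inequality, $\BP[\,|\sum_jM_j|>2W]\le\epsilon$.

It remains to bound the losses $\Delta_j$. Given $\mathcal F_j$, the value of $\eta_j$ at a line is Poisson with mean $T1_{A_j}$. So the conditional mean of $\eta_j-1_{A_{j+1}}$ equals $T1_{A_j}$ on $U_j$, and is at most $(T1_{A_j})^2$ on $X\setminus U_j$. Writing $V_j=\BE\|T1_{A_j}\|^2$ and using Cauchy--Schwarz, we get
\begin{equation}\label{e:loss}
\BE[\Delta_j]\le Q^{11}\Big(\sqrt{\BE[\psi(U_j)]\,V_j}+V_j\Big).
\end{equation}
For $1\le a<N$, we have $T^a1_{A_{i+1}}\le\sum_{L\in\omega\cap A_i}T^{a+1}(L,\cdot)$. The formula for the second moment of a Poisson sum and \eqref{e:point} give
\[
\BE\big[\|T^a1_{A_{i+1}}\|^2\,\big|\,\mathcal F_i\big]\le\|T^{a+1}1_{A_i}\|^2+\delta Q^{23}\psi(A_i).
\]
We iterate this, and then use \eqref{e:set} with $\nu(A)\le QW$, to obtain
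\[
V_j\le\|T^{j+1}1_A\|^2+\delta NQ^{34}W\le\delta Q^{O(1)}.
\]
By \eqref{e:loss}, $\BE[\sum_j\Delta_j]\le\sqrt\delta\,Q^{O(1)}$. If $C_0$ is large enough, it follows that $\BP[\sum_j\Delta_j>2W]\le\epsilon$. Outside the exceptional events, $Z_N\ge8W-2W-2W$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:crit}]
We grow a set of \emph{reached} vertices in the lattice $\rho\BZ^2$. When a vertex $x$ is reached, it receives four disjoint unrevealed subsets of $D(x,\rho)$ of weight $W$, one for each incident edge. At the start only the origin is reached, and its sets are deterministic. Such sets exist for large $C_0$, because Lemma \ref{l:steer}, \eqref{e:N} and \eqref{e:sup} give $8\le\delta Q^{12}\psi(D(0,\rho))$.

As long as possible, pick an untested edge from a reached vertex $x$ to an unreached vertex $x'$. The set assigned to it lies in $D(x',2\rho)$. To test the edge, run the exploration of Lemma \ref{l:grow} $J$ times, with target $x'$ and $s=2\rho,\,2\rho-\ell/2,\dots$. The first run starts from the assigned set. Each later run starts from a subset of weight $W$ of the set $A_N\cap D(x',s-\ell/2)$ produced by the preceding run. If all runs succeed, the last one provides four sets for $x'$, and $x'$ is reached. Otherwise the test stops at the first failure.

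In each run, $U$ is the union of the initial sets and all previously constructed sets $A_j$. We abandon a run, without revealing $A_j$ or adding it to $U$, as soon as $\psi(A_1\cup\dots\cup A_j)>K$. Each run thus adds weight at most $K$ to $U$. A test involves only lines with position within $3\rho$ of $x'$, so we may replace $U$ by its part in that region. Only tests with target within $6\rho$ of $x'$ have contributed to this part, so its weight is at most $4W+CJK\le QJK$. Lemma \ref{l:grow} therefore applies conditionally on the past, and each test succeeds with conditional probability at least $1-3\epsilon J=3/4$.

The reached set thus dominates the cluster of the origin in bond percolation on $\BZ^2$ with parameter $3/4$ (compare \cite[Lemma 1]{GM}), and is infinite with positive probability. In that case, infinitely many lines of $\omega$ are connected to the finitely many lines of $\omega$ in the initial sets, within the slab $e^{-(N+1)b}\le h\le e^{2b}$. Lemma \ref{l:slab} completes the proof.
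\end{proof}

\section{Proof of the upper bounds}\label{s:upper}
\subsection{High dimensions}
\begin{prop}\label{p:high}
There are absolute constants $b\in(0,1)$ and $n_0$ such that $\lambda_c\Lambda_b\le1+e^{-40bn}$ for all $n\ge n_0$ and all $r>0$.
\end{prop}
\begin{proof}
Let $b=1/(11(21+40C_0))$, $Q=e^{40bn}$ and $\lambda\Lambda_b=1+1/Q$. We verify (A) and (B) for large $n$ by dominating a step with a Gaussian step.

Let $L(m,h,v)\sim L(m+z,h',v')$, where $h,h'\in[e^{-3b},e^{3b}]$. Put $\kappa=2e^{3b}\sinh r$ and $\vartheta=1-\ip{v}{v'}^2$. By \eqref{e:dist}, there are $p,y,p',y'$ with $p^2+y^2=h^2$, $p'^2+y'^2=h'^2$ and
\begin{equation}\label{e:adj}
|z-pv+p'v'|^2+(y-y')^2\le\kappa^2.
\end{equation}
So $|z|\le3\cosh r$, and the component of $z$ orthogonal to $v$ and $v'$ has length at most $\kappa$. For $r\le1$, \eqref{e:adj} also gives
\[
\ip{z}{v}^2-\ip{z}{v'}^2=\vartheta(p^2-p'^2)+O(\kappa)=\vartheta(h^2-h'^2)+O(\kappa),
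\]
with absolute implied constants. Given $h,v,v'$ and $z$, the possible values of $h'$ therefore lie in an interval of length at most $C\vartheta^{-1}\tanh r$. For $r>1$ this is trivially true.

Fix $L=L(m,h,v)$ with $|\log h|\le2b$, and integrate $h'$ out of $T(L,L')\nu(dL')$. By \eqref{e:nu}, the resulting measure is at most $C\beta e^{3bn}\vartheta^{-1}\tanh r\,dz\,dv'$. Here $z$ is restricted to the product of a disc of radius $3\cosh r$ in the span of $v,v'$ and an $(n-2)$-dimensional ball of radius $\kappa$. That ball has volume $O_{n-1}\kappa^{n-2}/(2\pi)$, and $\int\vartheta^{-1}dv'\le C$. So this bounding measure has total mass at most
\[
Ce^{6bn}n^{3/2}\lambda2^n\coth r\le Ce^{6bn}n^{3/2},
\]
by \eqref{e:nu}, Lemma \ref{l:est}(b) and $\lambda\Lambda_b\le2$.

By Stirling's formula, the uniform density on a $j$-dimensional ball of radius $\kappa$ is at most $C\sqrt j$ times the centred Gaussian density with variance $\kappa^2/j$ per coordinate. For large $n$, our measure is therefore at most $e^{7bn}G_v$, where the probability measure $G_v$ is defined as follows. The direction $v'$ has density proportional to $\vartheta^{-1}$. Given $v'$, the vector $z$ is centred Gaussian, with variance $\cosh^2r$ per coordinate in the span of $v,v'$, and $\kappa^2/(n-2)$ per coordinate in its orthogonal complement. Note that $G_v$ does not depend on $h$.

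We turn to (A). Under $G_v$ and given $v'$, the standard deviation of $\ip{z}{e}$ is at least $|\ip{v'}{e}|\cosh r$. The event in (A) thus has conditional probability at most $(Q|\ip{v'}{e}|)^{-1/4}$. Since $\psi(L')/\psi(L)\le e^{bn}$, Cauchy--Schwarz gives
\[
P_L[\,|\ip{z_1}{e}|<Q^{-1}\cosh r\,]\le e^{8bn}Q^{-1/4}\int\frac{dv'}{\vartheta\,|\ip{v'}{e}|^{1/4}}\le Cn^{1/8}e^{-2bn}\le\frac14.
\]

For (B), we bound $T^3(L_0,L_3)$ when $h(L_0)=1$. This is an integral over two lines $L_1,L_2$. Let $m_i$ and $v_i$ be the centres and directions, and let $\Pi$ be the projection onto an $(n-4)$-dimensional subspace orthogonal to $v_0,\dots,v_3$. The condition $T(L_2,L_3)=1$ implies
\[
|\Pi(m_3-m_0-z_1-z_2)|\le\kappa,
\]
which does not involve the heights. We may therefore integrate out $h(L_2)$ and then $h(L_1)$, and replace both steps by Gaussian steps at the cost of a factor $e^{14bn}$. Given the directions, $\Pi(z_1+z_2)$ is then Gaussian with variance $2\kappa^2/(n-2)$ per coordinate. Among balls of a given radius, the centred one has the largest Gaussian measure. With $\chi^2_{n-4}$ denoting a chi-squared variable, we get
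\[
T^3(L_0,L_3)\le e^{14bn}\,\BP[\chi^2_{n-4}\le(n-2)/2]\le e^{14bn}e^{(n-2)/4}2^{-(n-4)/2}\le e^{14bn-n/11}
\]
for large $n$. Integrating against $T(L_0,L_3)\nu(dL_3)$ gives $T^4(L_0,L_0)\le e^{21bn-n/11}=Q^{-C_0}$. Proposition \ref{p:crit} now applies.
\end{proof}

\subsection{Thin cylinders}
\begin{prop}\label{p:thin}
For fixed $d\ge3$ and $b>0$, we have $\limsup_{r\to0}\lambda_c\Lambda_b\le1$.
\end{prop}
\begin{proof}
In this proof, constants may depend on $d$ and $b$. Let $h(L)=1$. Use the coordinates of \eqref{e:tube}, with $a$ measured from the top of $L$ and $t=2r\theta$, $\theta\in(0,1)$. The density of the first step of the walk is proportional to
\[
\big(\sinh(2r\theta)/r\big)^{n-2}\big(\cosh^2(2r\theta)-\ip{w}{w'}^2\big)\,\psi(L')\,1\{|\tau|\le b\}.
\]
This is bounded and converges a.e.\ as $r\to0$. The point of $L'$ nearest to $L$ has height at most $Ce^{-|a|}$. So $|\tau|\le b$ forces $w'$ to be within $Ce^{-|a|}$ of the vertical, and large values of $|a|$ contribute uniformly little.

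The step therefore converges in law. In the limit, $L_1$ passes through a point of $L$ whose law has a density on $L$, in a direction whose conditional law has a density on $\BS^{d-1}$. The kernels commute with similarities, so $(L_1,L_2,L_3)$ converges in law as well.

For the limiting walk, $\ip{z_1}{e}\ne0$ a.s.\ for each unit vector $e$. By weak convergence and compactness of the unit sphere, there are $Q_1$ and $r_1>0$ such that (A) holds for all $Q\ge Q_1$ and $r\le r_1$.

For the limiting walk, the point where $L_3$ meets $L_2$ is a.s.\ not on $L$. A line through this point at distance zero from $L$ lies in the hyperbolic plane spanned by the point and $L$. As $d\ge3$, it follows that $d_H(L_3,L)>0$ a.s. The distance between lines is continuous, so $P_L[L_3\sim L]\to0$ as $r\to0$. Now fix $Q\ge\max(Q_1,C_0,e^{nb})$ and let $\lambda\Lambda_b=1+1/Q$. Then
\[
T^4(L,L)\le\alpha^3e^{nb/2}P_L[L_3\sim L]\to0,
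\]
so (B) holds for small $r$. Proposition \ref{p:crit} gives $\limsup_{r\to0}\lambda_c\Lambda_b\le1+1/Q$, and $Q$ can be arbitrarily large.
\end{proof}

\section{Proofs of Theorems \ref{t:main}, \ref{t:all} and \ref{t:sharp}}\label{s:proofs}
\begin{proof}[Proof of Theorem \ref{t:main}]
Let $r=1$. Proposition \ref{p:low1} and Lemma \ref{l:est}(d) give
\[
\lambda_c\Lambda\ge1+\tfrac12\Lambda^{-2}\ge1+c\,4^{-d}.
\]
For large $d$, Proposition \ref{p:high} and Lemma \ref{l:est}(b) give $\lambda_c\Lambda\le1+Ce^{-cd}$. The remaining dimensions are covered by increasing $C$, since $u_c(d)<\infty$ by \cite{BT}. The asymptotic formula follows from Lemma \ref{l:est}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
(i) If $\cosh^2r=o(d)$, then $\lambda_c\Lambda\to1$ by Propositions \ref{p:low1} and \ref{p:high} and Lemma \ref{l:est}(b). The formula then follows from Lemma \ref{l:est}(a). Otherwise, $\Phi(\cosh^2r/n)$ is bounded away from $1$ along a subsequence, and the bound $\lambda_c\ge1/\Lambda$ shows that the formula fails.

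(ii) Combine Propositions \ref{p:low1} and \ref{p:thin} with Lemma \ref{l:est}(c), and let $b\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
We start with the lower bound. For $r\le1$ it follows from Proposition \ref{p:low1} and Lemma \ref{l:est}(d). For $r\ge1$, Proposition \ref{p:low2} and Lemma \ref{l:est}(d) give $\lambda_c\ge c2^{-d}/\sqrt d$, which suffices for bounded $d$. For large $d$ we also have $\lambda_c\ge1/\Lambda\ge c2^{-d}/\cosh r$ by Lemma \ref{l:est}(a), and we take the larger of the two bounds.

For large $d$, the upper bound follows from Proposition \ref{p:high} and Lemma \ref{l:est}(b). It remains to show that $\lambda_c\le C(d)\tanh r$ for each fixed $d\ge2$.

Let $d\ge3$. Theorem \ref{t:sharp}(ii) covers $r\le r_0$, for some $r_0=r_0(d)>0$. For $r\ge r_0$, consider the slab $1\le h\le e^{r_0}$. Applying \eqref{e:dist} to the tops, we see that two of its lines are adjacent if their centres are within distance $\sinh r$. By \eqref{e:nu}, the centres form a Poisson process of intensity $c(d)\lambda/\sinh^nr$ in $\BR^n$. As $n\ge2$, this Gilbert graph percolates for $\lambda\ge C(d)$ \cite{MR}, and Lemma \ref{l:slab} applies.

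Finally let $d=2$, so that $\lambda=2\pi\beta\sinh r$. As in the proof of \cite[Proposition 4.2]{BT}, it suffices to show that the vacant set $\CV=\BH^2\setminus\CC$ has no unbounded component. If $\beta$ exceeds an absolute constant, the complement of the lines of $\omega$ a.s.\ contains no half-line \cite[Section 6]{BJST}. Its components are convex, and hence bounded. This settles the case $r\le2$.

For $r\ge2$, fix a maximal $1$-separated subset of $\BH^2$. An unbounded component of $\CV$ yields an infinite sequence of distinct points of this set, each within distance $1$ of $\CV$, with consecutive points within distance $3$. From a given starting point, there are at most $C^j$ choices for the first $j$ points $q_1,\dots,q_j$. If these are all within distance $1$ of $\CV$, then no line of $\omega$ has its top in $\bigcup_iB(q_i,r-1)$. This union contains the images of the disjoint open balls $B(q_i,1/2)$ under the map $(x,y)\mapsto(x,e^{3/2-r}y)$, which multiplies area by $e^{r-3/2}$. By \eqref{e:nu}, the probability is therefore at most $\exp(-c\beta e^rj)\le\exp(-c\lambda j)$. For $\lambda$ above an absolute constant, a union bound with $j\to\infty$ completes the proof.
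\end{proof}

\end{document}
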